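\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title[A short proof of sharp fractional inequalities]{A short proof of the sharp fractional Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved that, for $n\geq3$ and $\frac{n-1}{2}\leq\gamma<\frac n2$, the fractional GJMS operator $P_\gamma$ on $\Hn$ and its companion $\tP_\gamma$ satisfy the Sobolev inequality with the Euclidean best constant even after the bottom of the spectrum is subtracted. We give one short proof for both operators and all dimensions (Theorem \ref{main}). The key inequality between spectral multipliers is reduced, by the convexity of $x\mapsto\log|\Gamma(x+i\lambda)|$, to the orders $\gamma=1$ and $\gamma=2$, where it is elementary. The rest is a termwise comparison of one Green's function with the Riesz kernel. The equality case of this comparison yields the conformal equivalence of $\tP_\gamma$ and $(-\Delta)^\gamma$ (Theorem \ref{conf}), and hence the sharp Hardy-Sobolev-Maz'ya inequalities on the half space and the ball. We also recover the Poincar\'e-Sobolev inequalities of all orders $0<\gamma<\frac n2$ (Theorem \ref{all}).
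\end{abstract}

\maketitle

\section{Introduction}

For $n\geq3$, the conformal Laplacian $P_1=-\Delta_{\mathbb H}-\frac{n(n-2)}4$ of the hyperbolic space $\Hn$ has spectrum $[\frac14,\infty)$. A Sobolev inequality survives when this whole gap is removed (see \cite{MS}):
\begin{equation}\label{ps}
\langle u,P_1u\rangle-\tfrac14\|u\|_2^2\geq C\|u\|_p^2,\qquad u\in C_0^\infty(\Hn),\quad 2<p\leq\tfrac{2n}{n-2}.
\end{equation}
Here and below, functions are real valued unless stated otherwise, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the hyperbolic volume $dV$. In half space coordinates, \eqref{ps} becomes the Hardy-Sobolev-Maz'ya inequality \cite{Maz}. Put
\[
D=\sqrt{-\Delta_{\mathbb H}-\tfrac{(n-1)^2}{4}}.
\]
Lu and Yang \cite{LY19} extended \eqref{ps} to the GJMS operators $P_k=\prod_{j=1}^k(D^2+(j-\frac12)^2)$. In dimension $2k+1$ the best constant at the critical exponent is $S_{n,k}$, where
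\[
S_{n,\gamma}=(4\pi)^{\gamma}\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}\left(\frac{\Gamma(\frac n2)}{\Gamma(n)}\right)^{2\gamma/n}
\]
is the sharp Sobolev constant for $(-\Delta)^\gamma$ on $\R^n$ (see \cite{Lieb,CT}). This is due to Benguria, Frank and Loss for $k=1$, to Hong for $k=3$, and to Lu and Yang for the other orders.

\begin{theorem}[\cite{BFL,LY19,Hong,LY22}]\label{old}
If $k\geq1$, $n=2k+1$ and $0\neq u\in C_0^\infty(\Hn)$, then
\[
\langle u,P_ku\rangle-\prod_{j=1}^k\big(j-\tfrac12\big)^2\,\|u\|_2^2>S_{n,k}\|u\|_{2n}^2 .
\]
\end{theorem}

For real $\gamma>0$, the paper \cite{LY} studies two families of operators that agree with $P_k$ at the integers. They are $P_\gamma=a_\gamma(D)$ and $\tP_\gamma=\ta_\gamma(D)$, where
\begin{equation}\label{def}
a_\gamma(\lambda)=4^\gamma\frac{|\Gamma(\frac{3+2\gamma}4+\frac{i\lambda}2)|^2}{|\Gamma(\frac{3-2\gamma}4+\frac{i\lambda}2)|^2},
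\qquad
\ta_\gamma(\lambda)=\frac{|\Gamma(\gamma+\frac12+i\lambda)|^2}{|\Gamma(\frac12+i\lambda)|^2},
\end{equation}
and $1/\Gamma$ is zero at the poles of $\Gamma$. The first is the fractional GJMS operator, which arises from the scattering construction of Graham and Zworski \cite{GZ} (see Remark \ref{scat}). The purpose of this paper is to give a short proof of the following extension of Theorem \ref{old}, the main result of \cite{LY}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{LY}}]\label{main}
Let $n\geq3$, $\frac{n-1}2\leq\gamma<\frac n2$ and $q=\frac{2n}{n-2\gamma}$. Every nonzero $u\in C_0^\infty(\Hn)$ satisfies
\begin{align}
\langle u,P_\gamma u\rangle-4^\gamma\frac{\Gamma(\frac{3+2\gamma}4)^2}{\Gamma(\frac{3-2\gamma}4)^2}\|u\|_2^2&>S_{n,\gamma}\|u\|_q^2,\label{m1}\\
\langle u,\tP_\gamma u\rangle-\frac{\Gamma(\gamma+\frac12)^2}{\Gamma(\frac12)^2}\|u\|_2^2&>S_{n,\gamma}\|u\|_q^2.\label{m2}
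\end{align}
In neither inequality can $S_{n,\gamma}$ be increased.
\end{theorem}

The same tools give two further results of \cite{LY}. Let $(\Omega,w)$ denote either the half space $\R^n_+=\{x_1>0\}$ with $w=x_1$, or the unit ball $\mathbb B^n$ with $w=\frac{1-|x|^2}2$. We identify $\Hn$ with $(\Omega,w^{-2}|dx|^2)$. Functions in $C_0^\infty(\Omega)$ are extended by zero, and $(-\Delta)^\gamma$ is the Fourier multiplier $|\xi|^{2\gamma}$ on $\R^n$.

\begin{theorem}[{\cite[Theorem 1.7]{LY}}]\label{conf}
For $n\geq2$, $\gamma>0$ and $u\in C_0^\infty(\Omega)$,
\[
w^{\gamma+\frac n2}(-\Delta)^\gamma\big(w^{\gamma-\frac n2}u\big)=\tP_\gamma u\quad\text{in }\Omega.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 1.8]{LY}}]\label{all}
Let $n\geq2$, $0<\gamma<\frac n2$, $2<p\leq\frac{2n}{n-2\gamma}$, and let $a$ be $a_\gamma$ or $\ta_\gamma$. There is $C>0$ such that
\[
\langle u,a(D)u\rangle-a(0)\|u\|_2^2\geq C\|u\|_p^2,\qquad u\in C_0^\infty(\Hn).
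\]
The inequality fails if $a(0)$ is replaced by a larger number.
\end{theorem}

By Theorem \ref{conf}, the substitution $u=w^{\frac n2-\gamma}U$ turns the inequalities for $\tP_\gamma$ into the Hardy-Sobolev-Maz'ya inequalities of \cite{LY}.

\begin{corollary}
With $n,\gamma,p$ as in Theorem \ref{all}, every $U\in C_0^\infty(\Omega)$ satisfies
\[
\int_\Omega U(-\Delta)^\gamma U\,dx-\frac{\Gamma(\gamma+\frac12)^2}{\pi}\int_\Omega\frac{U^2}{w^{2\gamma}}\,dx
\geq C\Big(\int_\Omega w^{\frac{(n-2\gamma)p}2-n}|U|^p\,dx\Big)^{2/p}.
\]
If $n\geq3$, $\gamma\geq\frac{n-1}2$ and $p=\frac{2n}{n-2\gamma}$, the best constant is $C=S_{n,\gamma}$, and equality holds only for $U=0$.
\end{corollary}

For related inequalities with $0<\gamma<1$ see \cite{FMT}. For the Brezis-Nirenberg problems attached to $P_\gamma$ and $\tP_\gamma$ see \cite{CC}, and for a recent approach to the first order case see \cite{DGLL}. For noninteger $\gamma$ we know of no proof of Theorem \ref{main} other than the one in \cite{LY}.

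That proof depends on $n$ modulo $4$. For $n\equiv1,2$ it uses a Gamma function inequality obtained from four lemmas, a splitting of the frequencies at $\lambda^2=5$, and an induction. For $n\equiv0,3$ it reduces \eqref{m1} to \eqref{m2}. The latter needs a second Green's function, an explicit supersolution and, when $\gamma=1$, the theorem of \cite{BFL}. We replace all of this by the single inequality
\begin{equation}\label{key}
a(\lambda)-a(0)\geq\frac{|\Gamma(\gamma+i\lambda)|^2}{|\Gamma(i\lambda)|^2},\qquad a\in\{a_\gamma,\ta_\gamma\},\quad\gamma\geq1.
\end{equation}
After a suitable normalization, its terms are monotone in $\gamma$, so only $\gamma=1$ and $\gamma=2$ have to be checked. The monotonicity comes from a convexity property of $\Gamma$ due to Ahern and Rudin \cite{AR}. A second simplification is that Theorem \ref{conf} follows by analytic continuation from the case in which our Green's function equals the Riesz kernel. The Green's functions of $(-\Delta)^\gamma$ on $\mathbb B^n$ and $\R^n_+$, which \cite{LY} uses, are not needed.

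Several ingredients are not new. Bounding a Green's function by the Riesz kernel and then applying Lieb's inequality is the strategy of \cite{BFL,LY19,LY22,LY}. The kernel $K_{\nu,\gamma}$ below, the use of Gauss's sum to transform it, and the resulting Sobolev inequality are in \cite[Lemma 4.2 and Theorem 4.11]{LY}. A coefficient comparison like ours appears in \cite[Lemma 4.6]{LY}, and \eqref{key} for $a=a_\gamma$ and $2k\leq\gamma\leq2k+1$, $k\geq1$, is \cite[Proposition 7.3]{LY}. We prove everything that we need from these sources. Beyond textbook analysis, the proof of Theorem \ref{main} uses only Lieb's sharp inequality and Helgason's Plancherel theorem.

Sections \ref{s2} and \ref{s3} contain preliminaries, and Section \ref{s4} treats the Green's function. Inequalities \eqref{m1} and \eqref{m2} are proved in Section \ref{s5}. Section \ref{s6} gives Theorem \ref{conf} and the optimality of $S_{n,\gamma}$, and Section \ref{s7} gives Theorem \ref{all}.

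\section{Notations and preliminaries}\label{s2}

Throughout, $n\geq2$, $\lambda$ is real, and $p'=\frac p{p-1}$. The letters $c,C$ denote positive constants depending only on $n,\gamma,p$.

\subsection{The half space and ball models}
In both models the volume and the geodesic distance $\rho=\rho(x,y)$ satisfy
\begin{equation}\label{dist}
dV=w^{-n}dx,\qquad |x-y|^2=4w(x)w(y)\sinh^2\tfrac\rho2.
\end{equation}
For a function $k$ of $\rho$ we write
\[
k[f,g]=\iint k(\rho(x,y))f(x)g(y)\,dV_xdV_y .
\]
Let $0<\gamma<\frac n2$. On $\R^n$ the operator $(-\Delta)^{-\gamma}$ is convolution with $c_\gamma|x|^{2\gamma-n}$. Its hyperbolic counterpart is
\[
R_\gamma(\rho)=c_\gamma\big(2\sinh\tfrac\rho2\big)^{2\gamma-n},\qquad c_\gamma=\frac{\Gamma(\frac n2-\gamma)}{4^\gamma\pi^{n/2}\Gamma(\gamma)},
\]
in the sense that, by \eqref{dist},
\begin{equation}\label{riesz}
R_\gamma[f,g]=\int_{\Omega}w^{-\gamma-\frac n2}f\;(-\Delta)^{-\gamma}\big(w^{-\gamma-\frac n2}g\big)\,dx.
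\end{equation}
Lieb's theorem \cite{Lieb} states that $\int_{\R^n}F(-\Delta)^{-\gamma}F\,dx\leq S_{n,\gamma}^{-1}\|F\|^2_{L^{q'}(\R^n)}$ for $q=\frac{2n}{n-2\gamma}$. Taking $F=w^{-\gamma-\frac n2}f$ gives its well-known hyperbolic form (see \cite{LY19}):
\begin{equation}\label{hls}
R_\gamma[f,f]\leq S_{n,\gamma}^{-1}\|f\|_{q'}^2 .
\end{equation}

\subsection{Gamma function}
We use the reflection, duplication and Stirling formulas, the beta integral, and the following classical identities (see \cite[Chapters 1 and 2]{AAR}):
\begin{gather}
|\Gamma(\tfrac12+i\lambda)|^{-2}=\frac{\cosh\pi\lambda}\pi,\qquad|\Gamma(i\lambda)|^{-2}=\frac{\lambda\sinh\pi\lambda}\pi,\label{refl}\\
\frac{\Gamma(x)^2}{|\Gamma(x+i\lambda)|^2}=\prod_{j\geq0}\Big(1+\frac{\lambda^2}{(j+x)^2}\Big),\qquad x>0,\label{prod}\\
\sum_{j\geq0}\frac{|\Gamma(j+\nu+i\lambda)|^2}{j!\,\Gamma(j+2\nu+\gamma)}=\Gamma(\gamma)\frac{|\Gamma(\nu+i\lambda)|^2}{|\Gamma(\nu+\gamma+i\lambda)|^2},\qquad\nu,\gamma>0.\label{gauss}
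\end{gather}
The last one is Gauss's evaluation of ${}_2F_1(\nu+i\lambda,\nu-i\lambda;2\nu+\gamma;1)$.

\begin{lemma}[\cite{AR}]\label{convex}
For each $\lambda$, the function $x\mapsto\log|\Gamma(x+i\lambda)|$ is convex on $[\frac12,\infty)$.
\end{lemma}

\begin{proof}
Its second derivative is $h(x+i\lambda)$, where $h(s)=\operatorname{Re}\sum_{j\geq0}(s+j)^{-2}$. The function $h$ is bounded and harmonic on $\operatorname{Re}s\geq\frac12$, so it is the Poisson integral of its boundary values. These are positive, because
\[
2h(\tfrac12+i\lambda)=\sum_{j\in\mathbb Z}(j+\tfrac12+i\lambda)^{-2}=\frac{\pi^2}{\cosh^2\pi\lambda}.\qedhere
\]
\end{proof}

The next identity is \cite[Lemma 5.2]{LY}. Put $G_\gamma(\lambda)=|\Gamma(\gamma+\frac12+i\lambda)|^2$.

\begin{lemma}\label{symbol}
Let $\gamma>0$. Set $\theta=\sin\pi\gamma$ if $a=a_\gamma$, and $\theta=0$ if $a=\ta_\gamma$. Then
\[
\pi a(\lambda)=(\cosh\pi\lambda+\theta)\,G_\gamma(\lambda).
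\]
\end{lemma}

\begin{proof}
For $\ta_\gamma$ this is \eqref{refl}. For $a_\gamma$, let $s=\frac14+\frac\gamma2+\frac{i\lambda}2$. Reflection and duplication give
\[
a_\gamma(\lambda)=4^\gamma\left|\frac{\Gamma(s+\frac12)}{\Gamma(1-s)}\right|^2
=\frac{4^\gamma}\pi\big|2^{1-2s}\Gamma(2s)\sin\pi s\big|^2=\frac2\pi|\sin\pi s|^2G_\gamma(\lambda),
\]
and $2|\sin\pi s|^2=\cosh\pi\lambda+\sin\pi\gamma$.
\end{proof}

\section{Helgason-Fourier transform on hyperbolic spaces}\label{s3}

The Helgason-Fourier transform integrates a function against plane waves, which are the images of $x_1^{\frac{n-1}2-i\lambda}$ under isometries of $\Hn$. It is unitary from $L^2(\Hn)$ onto $L^2((0,\infty)\times\mathbb S^{n-1})$ with a positive weight, and it turns $D$ into multiplication by $\lambda$ (see \cite[Chapter III]{Hel}). We need only the classical formula for the multiplier of a radial kernel, which goes back to Selberg \cite{Sel}.

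\begin{lemma}\label{radial}
Let $k\geq0$ be a measurable function of $\rho$, and put
\[
\widehat k(\lambda)=\int_\R\int_{\R^{n-1}}k(\rho)\,e^{i\lambda t}\,d\eta\,dt,
\qquad\text{where}\quad\cosh^2\tfrac\rho2=\cosh^2\tfrac t2+\tfrac14|\eta|^2.
\]
If $\widehat k(0)<\infty$, then $k[f,g]=\langle f,\widehat k(D)g\rangle$ for all bounded measurable $f,g$ of compact support.
\end{lemma}

\begin{proof}
Fix $x=(x_1,x')\in\R^n_+$ and substitute $y=(x_1e^t,x'+x_1e^{t/2}\eta)$. By \eqref{dist}, $\rho(x,y)$ is given by the stated formula and $dV_y=e^{-\frac{n-1}2t}d\eta\,dt$. Since $\widehat k$ is even,
\[
\int k(\rho(x,y))\,y_1^{\frac{n-1}2-i\lambda}\,dV_y=\widehat k(\lambda)\,x_1^{\frac{n-1}2-i\lambda}.
\]
By invariance, the same holds for every plane wave. If $k$ is bounded and has bounded support, the lemma now follows from Fubini's theorem. In general, apply this to $k_N=\min(k,N)\mathbf 1_{\{\rho\leq N\}}$ and $f,g\geq0$. Then use monotone convergence and the bound $|\widehat k-\widehat{k_N}|\leq\widehat k(0)-\widehat{k_N}(0)\to0$. Signed $f,g$ follow by linearity.
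\end{proof}

From now on we write $z=(\cosh\frac\rho2)^{-2}$, so that $0<z<1$ for $\rho>0$. Let $\mu>0$ and $k=z^{\mu+\frac{n-1}2}$. Integration in $\eta$ and then in $t$ gives two beta integrals, and duplication simplifies the result:
\begin{equation}\label{power}
\begin{split}
\widehat k(\lambda)&=\frac{(4\pi)^{\frac{n-1}2}\Gamma(\mu)}{\Gamma(\mu+\frac{n-1}2)}\int_\R\frac{e^{i\lambda t}\,dt}{(\cosh\frac t2)^{2\mu}}\\
&=\frac{(4\pi)^{\frac{n-1}2}\Gamma(\mu)}{\Gamma(\mu+\frac{n-1}2)}\cdot\frac{4^\mu|\Gamma(\mu+i\lambda)|^2}{\Gamma(2\mu)}
=\frac{(4\pi)^{\frac n2}|\Gamma(\mu+i\lambda)|^2}{\Gamma(\mu+\frac{n-1}2)\Gamma(\mu+\frac12)}.
\end{split}
\end{equation}

\section{Green's function of the operator $m_{\nu,\gamma}(D)$}\label{s4}

For $\nu\geq0$ and $\gamma>0$, let
\[
m_{\nu,\gamma}(\lambda)=\frac{|\Gamma(\nu+\gamma+i\lambda)|^2}{|\Gamma(\nu+i\lambda)|^2}.
\]
The right side of \eqref{key} is $m_{0,\gamma}$. For $\nu>0$ and $0<\gamma<\frac n2$, define
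\[
K_{\nu,\gamma}=\frac1{(4\pi)^{\frac n2}\Gamma(\gamma)}\sum_{j\geq0}\frac{\Gamma(j+\nu+\frac{n-1}2)\Gamma(j+\nu+\frac12)}{j!\,\Gamma(j+2\nu+\gamma)}\,z^{j+\nu+\frac{n-1}2}.
\]
Formulas \eqref{power} and \eqref{gauss} give
\begin{equation}\label{green}
\widehat{K_{\nu,\gamma}}=1/m_{\nu,\gamma}.
\end{equation}
Termwise integration is justified by positivity when $\lambda=0$, and then by dominated convergence for all $\lambda$. We compare $K_{\nu,\gamma}$ with $H_\gamma=z^{\gamma-\frac12}R_\gamma$.

\begin{lemma}\label{compare}
Let $0<\gamma<\frac n2$.
\begin{enumerate}
\item There is $M=M(n,\gamma)$ such that $K_{\nu,\gamma}\leq MH_\gamma$ for $0<\nu\leq1$. If $\gamma\geq\frac{n-1}2$, one can take $M=1$.
\item If $\gamma<\frac12$, then $K_{\frac12-\gamma,\gamma}=R_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\frac n2-\gamma$. Since $\sinh^2\frac\rho2=\frac{1-z}z$, the binomial series gives
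\[
z^\nu H_\gamma=\frac{\Gamma(\alpha)\,z^{\nu+\frac{n-1}2}}{(4\pi)^{\frac n2}\Gamma(\gamma)(1-z)^{\alpha}}
=\frac1{(4\pi)^{\frac n2}\Gamma(\gamma)}\sum_{j\geq0}\frac{\Gamma(j+\alpha)}{j!}\,z^{j+\nu+\frac{n-1}2}.
\]
The $j$-th term of $K_{\nu,\gamma}$ is the $j$-th term of this series multiplied by
\[
b_j=\frac{\Gamma(j+\nu+\frac{n-1}2)\,\Gamma(j+\nu+\frac12)}{\Gamma(j+2\nu+\gamma)\,\Gamma(j+\alpha)}.
\]
The two arguments in the numerator have the same sum as the two in the denominator. If $\gamma\geq\frac{n-1}2$, then $\alpha\leq\frac12$, so those in the numerator lie between those in the denominator. The log-convexity of $\Gamma$ then gives $b_j\leq1$. For any $\gamma$, each $b_j$ is continuous in $\nu\in[0,1]$, and $b_j\to1$ uniformly by Stirling's formula. This proves (1). If $\nu=\frac12-\gamma$, then every $b_j$ equals $1$ and $z^\nu H_\gamma=R_\gamma$. This proves (2).
\end{proof}

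\begin{lemma}\label{dual}
Let $0<\gamma<\frac n2$, $p>2$, $u\in C_0^\infty(\Hn)$ and $f=|u|^{p-1}$. With $M$ as above,
\[
\|u\|_p^{2p}\leq M\,\langle u,m_{0,\gamma}(D)u\rangle\,H_\gamma[f,f].
\]
\end{lemma}

\begin{proof}
Let $g=|u|^{p-2}u$ and $0<\nu\leq1$. By the Cauchy-Schwarz inequality,
\[
\|u\|_p^{2p}=\langle u,g\rangle^2\leq\langle u,m_{\nu,\gamma}(D)u\rangle\,\langle g,m_{\nu,\gamma}(D)^{-1}g\rangle.
\]
By Lemma \ref{radial} and \eqref{green}, the last factor is $K_{\nu,\gamma}[g,g]$, which is at most $MH_\gamma[f,f]$. Now let $\nu\to0$. Dominated convergence applies because $m_{\nu,\gamma}\leq C(1+\lambda^2)^\gamma$ for $0\leq\nu\leq1$, by Stirling's formula, and $u$ lies in the domain of every power of $D$.
\end{proof}

\section{Proof of the inequalities in Theorem \ref{main}}\label{s5}

We first establish \eqref{key}.

\begin{proposition}\label{prop}
If $\gamma\geq1$ and $a\in\{a_\gamma,\ta_\gamma\}$, then $a(\lambda)-a(0)\geq m_{0,\gamma}(\lambda)$ for all $\lambda$.
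\end{proposition}

\begin{proof}
Fix $\lambda$ and put
\[
A_\gamma=\frac{G_\gamma(0)}{G_\gamma(\lambda)},\qquad
B_\gamma=\frac{\pi m_{0,\gamma}(\lambda)}{G_\gamma(\lambda)}=\lambda\sinh\pi\lambda\,\frac{|\Gamma(\gamma+i\lambda)|^2}{|\Gamma(\gamma+\frac12+i\lambda)|^2}.
\]
By Lemma \ref{symbol}, the claim is equivalent to
\begin{equation}\label{AB}
A_\gamma+B_\gamma+\theta(A_\gamma-1)\leq\cosh\pi\lambda.
\end{equation}
By \eqref{prod}, $A_\gamma\geq1$ and $A_\gamma$ is nonincreasing in $\gamma$. By Lemma \ref{convex}, $B_\gamma$ is also nonincreasing for $\gamma\geq1$.

\emph{Case 1: $\theta\leq0$.} The left side of \eqref{AB} is at most $A_1+B_1$. Since $G_1(\lambda)=\pi(\lambda^2+\frac14)/\cosh\pi\lambda$ and $m_{0,1}(\lambda)=\lambda^2$, we have $A_1+B_1=\cosh\pi\lambda$.

\emph{Case 2: $\theta>0$.} Then $\sin\pi\gamma>0$, so $\gamma>2$, and the left side of \eqref{AB} is at most $A_2+B_2+(A_2-1)$. Since $G_2(\lambda)=\pi(\lambda^4+\frac52\lambda^2+\frac9{16})/\cosh\pi\lambda$ and $m_{0,2}(\lambda)=\lambda^4+\lambda^2$, we have
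\[
\cosh\pi\lambda-A_2-B_2=\frac{\frac32\lambda^2\cosh\pi\lambda}{\lambda^4+\frac52\lambda^2+\frac9{16}}=\tfrac83\lambda^2A_2.
\]
This is at least $A_2-1$, because \eqref{prod} gives
\[
A_2-1\leq A_2\log A_2\leq\lambda^2A_2\sum_{j\geq2}\frac1{j(j+1)}=\tfrac12\lambda^2A_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{m1} and \eqref{m2}]
Let $u\neq0$ and $f=|u|^{q-1}$. Since $\gamma\geq\frac{n-1}2\geq1$, we have $H_\gamma<R_\gamma$ for all $\rho>0$. Hence, by \eqref{hls},
\[
H_\gamma[f,f]<R_\gamma[f,f]\leq S_{n,\gamma}^{-1}\|u\|_q^{2q-2}.
\]
Proposition \ref{prop}, followed by Lemma \ref{dual} with $M=1$, now gives
\[
\langle u,a(D)u\rangle-a(0)\|u\|_2^2\geq\langle u,m_{0,\gamma}(D)u\rangle
\geq\frac{\|u\|_q^{2q}}{H_\gamma[f,f]}>S_{n,\gamma}\|u\|_q^2
\]
for both $a=a_\gamma$ and $a=\ta_\gamma$.
\end{proof}

\begin{remark}
For $\gamma\geq\frac32$, compare the slopes of $\log|\Gamma(x+i\lambda)|^2$ over $[1,\gamma]$ and over $[\frac12,\frac32]$. By Lemma \ref{convex} this gives $m_{0,\gamma}(\lambda)\geq\lambda^2(\lambda^2+\frac14)^{\gamma-1}$. Thus Proposition \ref{prop} with $\gamma=\frac n2$ also contains Lemmas 5.6 and 6.3 of \cite{LY}. These are the estimates by which the Hardy-Adams inequalities there are reduced to a known Adams inequality.
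\end{remark}

\section{Proof of Theorem \ref{conf} and optimality of $S_{n,\gamma}$}\label{s6}

\begin{proof}[Proof of Theorem \ref{conf}]
Fix $u,v\in C_0^\infty(\Omega)$. For complex $s$ with $\operatorname{Re}s>-\frac12$, put
\[
\Phi(s)=\int_\Omega w^{s-\frac n2}v\;(-\Delta)^s\big(w^{s-\frac n2}u\big)\,dx,\qquad
\Psi(s)=\langle v,\ta_s(D)u\rangle,
\]
where the pairing is bilinear and
\[
\ta_s(\lambda)=\pi^{-1}\cosh(\pi\lambda)\,\Gamma(s+\tfrac12+i\lambda)\,\Gamma(s+\tfrac12-i\lambda).
\]
The functions $w^{s-\frac n2}u$ and $w^{s-\frac n2}v$ depend holomorphically on $s$ in the Schwartz space, so $\Phi$ is holomorphic by Parseval's formula. By Stirling's formula, $\ta_s(\lambda)$ grows polynomially in $\lambda$, locally uniformly in $s$. Hence $\Psi$ is holomorphic as well.

For $0<\beta<\frac12$ we have $1/m_{\frac12-\beta,\beta}=\ta_{-\beta}$. Therefore \eqref{riesz}, Lemma \ref{compare}(2), Lemma \ref{radial} and \eqref{green} give
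\[
\Phi(-\beta)=R_\beta[v,u]=K_{\frac12-\beta,\beta}[v,u]=\Psi(-\beta).
\]
It follows that $\Phi\equiv\Psi$. Since $dx=w^ndV$ and $v$ is arbitrary, the identity $\Phi(\gamma)=\Psi(\gamma)$ is the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We have $|\theta|\leq1$ and $0<G_\gamma(\lambda)\leq G_\gamma(0)$. By Lemma \ref{symbol},
\[
\pi\big(a(\lambda)-a(0)-\ta_\gamma(\lambda)\big)=\theta G_\gamma(\lambda)-(1+\theta)G_\gamma(0)\leq0.
\]
So the left sides of \eqref{m1} and \eqref{m2} are at most $\langle u,\tP_\gamma u\rangle$. By Theorem \ref{conf}, this equals $\int U(-\Delta)^\gamma U\,dx$ with $U=x_1^{\gamma-\frac n2}u$. Moreover $\|u\|_q=\|U\|_{L^q(\R^n)}$. Every function in $C_0^\infty(\R^n)$ has a translate supported in $\R^n_+$. Hence a larger constant in \eqref{m1} or \eqref{m2} would contradict the sharpness of $S_{n,\gamma}$ on $\R^n$.
\end{proof}

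\begin{remark}\label{scat}
The formula for $a_\gamma$ in \eqref{def}, derived in \cite[Lemma 5.1]{LY} from a hypergeometric equation, can also be read off from \eqref{power}. Let $\gamma\in(0,\frac n2)$ be noninteger. Put $x^*=(-x_1,x')$, $U=x_1^{\gamma-\frac n2}u$ and $U^*(x)=U(x^*)$. Off the diagonal, $(-\Delta)^\gamma$ has kernel $c_{-\gamma}|x-y|^{-n-2\gamma}$, and $|x-y^*|^2=4x_1y_1/z$ for $x,y\in\R^n_+$. Thus the map $u\mapsto x_1^{\gamma+\frac n2}(-\Delta)^\gamma U^*$ has the radial kernel $c_{-\gamma}(z/4)^{\gamma+\frac n2}$. By \eqref{power}, its multiplier is
\[
\frac{G_\gamma(\lambda)}{\Gamma(-\gamma)\Gamma(1+\gamma)}=-\frac{\sin\pi\gamma}\pi\,G_\gamma(\lambda).
\]
Together with Theorem \ref{conf} and Lemma \ref{symbol}, this gives
\begin{equation}\label{odd}
a_\gamma(D)u=x_1^{\gamma+\frac n2}(-\Delta)^\gamma(U-U^*)\quad\text{in }\R^n_+.
\end{equation}
The scattering problem in \cite{LY} is posed for the metric $dt^2+\cosh^2t\,g_{\mathbb H}$ with defining function $2e^{-t}$, and the solution chosen there is odd in $t$. This metric is that of $\mathbb H^{n+1}=\{(x,r):r>0\}$, with $\sinh t=x_1/r$, so $2e^{-t}\sim r/x_1$ as $r\to0$ for $x_1>0$. For the defining function $r$, the normalized scattering operator of $\mathbb H^{n+1}$ is $(-\Delta)^\gamma$ (see \cite{CG}). The right side of \eqref{odd} is therefore the scattering operator of \cite{LY}.
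\end{remark}

\section{Proof of Theorem \ref{all}}\label{s7}

The following bound is proved by the usual interpolation over annuli.

\begin{lemma}\label{ks}
If $0<\gamma<\frac n2$ and $2<p\leq\frac{2n}{n-2\gamma}$, then $H_\gamma[f,f]\leq C\|f\|_{p'}^2$ for all bounded $f\geq0$ of compact support.
\end{lemma}

\begin{proof}
Write $p=\frac{2n}{n-2\beta}$ with $0<\beta\leq\gamma$. We have $H_\gamma\leq CR_\beta$ for $\rho\leq1$, and $H_\gamma\leq Ce^{-\frac{n-1}2\rho}$ for $\rho\geq1$. Therefore
\[
H_\gamma\leq C\Big(R_\beta+\sum_{j\geq1}k_j\Big),\qquad k_j=e^{-\frac{n-1}2j}\,\mathbf 1_{\{\rho\leq j+1\}}.
\]
The term $R_\beta$ is controlled by \eqref{hls}. In the integral defining $\widehat{k_j}$ we have $|t|\leq j+1$ and $|\eta|\leq Ce^{j/2}$, so $|\widehat{k_j}|\leq Cj$. Thus the operator with kernel $k_j$ has norm at most $Cj$ on $L^2$, and at most $e^{-\frac{n-1}2j}$ from $L^1$ to $L^\infty$. By the Riesz-Thorin theorem, its norm from $L^{p'}$ to $L^p$ is at most $(Cj)^{2/p}e^{-\frac{n-1}2(1-\frac2p)j}$. These bounds are summable in $j$.
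\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Lemmas \ref{dual} and \ref{ks} give $\langle u,m_{0,\gamma}(D)u\rangle\geq c\|u\|_p^2$. It therefore suffices to show that $a(\lambda)-a(0)\geq c\,m_{0,\gamma}(\lambda)$. For $\gamma\geq1$ this is Proposition \ref{prop}.

Let $\gamma<1$. Then $a(\lambda)$ is a positive multiple of $|\Gamma(x+i\tau\lambda)/\Gamma(y+i\tau\lambda)|^2$, with $x>y>0$ and $\tau\in\{\frac12,1\}$. By \eqref{prod}, $a(\lambda)/a(0)$ is a product of factors that are all at least $1$. Keeping only the first factor gives
\[
a(\lambda)-a(0)\geq\frac{c\lambda^2}{1+\lambda^2}.
\]
Since $m_{0,\gamma}(\lambda)=O(\lambda^2)$ near $0$, this proves the required bound on bounded intervals. For large $|\lambda|$ it holds because both $a(\lambda)$ and $m_{0,\gamma}(\lambda)$ are asymptotic to $|\lambda|^{2\gamma}$.

Finally, suppose that $\langle u,a(D)u\rangle\geq\Lambda\|u\|_2^2$ on $C_0^\infty(\Hn)$. This space is a core for every positive integer power of $\Delta_{\mathbb H}$ (see \cite{Ch}), and $a$ grows polynomially. Hence $a(D)\geq\Lambda$. Since $a$ is continuous and $0$ lies in the spectrum of $D$, we conclude that $\Lambda\leq a(0)$.
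\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P. Ahern and W. Rudin, \emph{Geometric properties of the gamma function}, Amer. Math. Monthly 103 (1996), 678--681.

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{BFL} R. D. Benguria, R. L. Frank and M. Loss, \emph{The sharp constant in the Hardy-Sobolev-Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. 15 (2008), 613--622.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. 226 (2011), 1410--1432.

\bibitem{CC} H. Chen and R. Chen, \emph{On Poincar\'e-Sobolev levels for fractional GJMS operators on hyperbolic space}, arXiv:2602.03299.

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

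\bibitem{CT} A. Cotsiolis and N. K. Tavoularis, \emph{Best constants for Sobolev inequalities for higher order fractional derivatives}, J. Math. Anal. Appl. 295 (2004), 225--236.

\bibitem{DGLL} A. X. Do, D. Ganguly, N. Lam and G. Lu, \emph{Optimal AB-program for Poincar\'e-Sobolev and logarithmic Sobolev inequalities on hyperbolic spaces}, arXiv:2611.01161.

\bibitem{FMT} S. Filippas, L. Moschini and A. Tertikas, \emph{Sharp trace Hardy-Sobolev-Maz'ya inequalities and the fractional Laplacian}, Arch. Ration. Mech. Anal. 208 (2013), 109--161.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003), 89--118.

\bibitem{Hel} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem{Hong} Q. Hong, \emph{Sharp constant in third-order Hardy-Sobolev-Maz'ya inequality in the half space of dimension seven}, Int. Math. Res. Not. IMRN (2021).

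\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{LY19} G. Lu and Q. Yang, \emph{Paneitz operators on hyperbolic spaces and high order Hardy-Sobolev-Maz'ya inequalities on half spaces}, Amer. J. Math. 141 (2019), 1777--1816.

\bibitem{LY22} G. Lu and Q. Yang, \emph{Green's functions of Paneitz and GJMS operators on hyperbolic spaces and sharp Hardy-Sobolev-Maz'ya inequalities on half spaces}, Adv. Math. 398 (2022), 108156.

\bibitem{LY} G. Lu and Q. Yang, \emph{Explicit formulas of fractional GJMS operators on hyperbolic spaces and sharp fractional Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities}, arXiv:2310.15973.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{Maz} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

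\bibitem{Sel} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. 20 (1956), 47--87.

\end{thebibliography}

\end{document}
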